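# An optimal entropy bound on the observable inflationary expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** An upward fluctuation of the Hubble rate during inflation violates the null energy condition (NEC) and hides all earlier $e$-folds from a late-time observer. The number $\Delta N$ of $e$-folds after the last such fluctuation has so far been estimated only on average, for power-law potentials and comoving observers. I show that in the stochastic description of slow-roll inflation, for any potential and any number of fields, $\langle\Delta N\rangle$ is at most $S/[4\ln S-2\ln(64\pi\ln S)+o(1)]$, plus a term logarithmic in the total duration of inflation. Here $S$ is the de Sitter entropy at the end of inflation. Earlier bounds in terms of this entropy are linear in $S$. An explicit model attains the new bound, including the constant $64\pi$. For one field the bound also holds with volume weighting, and I determine the distribution of $\Delta N$ in both ensembles, with error bounds. For a quadratic potential, $\langle\Delta N\rangle\approx3.16\cdot10^5$ (comoving) and $2.87\cdot10^5$ (volume-weighted).

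## I. Introduction and summary

If dark energy is permanent, only about 60 $e$-folds of inflation can ever be seen [1]. If it decays, ever longer modes reenter the horizon, until a large primordial fluctuation encloses the observer in a black hole [2].

Winitzki [3] made the second limitation quantitative. He divided the inflaton trajectory into steps of one Hubble time and argued that a step which raises $H$, and so violates the NEC, conceals everything before it. The observable expansion is then limited by the number $\Delta N$ of steps between the last violation and reheating. An adiabatic approximation gave the comoving averages $\langle\Delta N\rangle\approx3.4\cdot10^5$ for $V\propto\phi^2$ and $2.2\cdot10^4$ for $V\propto\phi^4$. He stressed that these numbers depend strongly on the model, and he left the volume-weighted average open.

Model-independent bounds are known in terms of the de Sitter entropy,
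$$S=\frac{\pi M_{\rm Pl}^2}{H^2}=\frac{3M_{\rm Pl}^4}{8V},\tag{1}$$
evaluated at the end of inflation. Arkani-Hamed *et al.* [4] showed that non-eternal inflation lasts $N\lesssim S$ $e$-folds. This can also be read as a bound on the observable $e$-folds [5]. Eternal inflation begins when the power spectrum reaches $P_S=1/6$ [6], and the sharp form of the bound, due to Dubovsky, Senatore and Villadoro [7], is $N\le S/12$ for the classical number of $e$-folds.

The main result of this paper is that $\Delta N$ obeys a parametrically stronger bound. Let $\bar S$ be the mean entropy at the end of inflation and $K$ the mean number of NEC violations along a trajectory. I show in Sec. III that
$$\langle\Delta N\rangle\le\mathcal N(\bar S)+2.1\ln(1+K).\tag{2}$$
The function $\mathcal N$ is an explicit integral that does not depend on the model, and for large $S$
$$\mathcal N(S)=\frac{S}{D(S)+o(1)},\qquad D(S)\equiv4\ln S-2\ln(64\pi\ln S).\tag{3}$$
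For example, $\mathcal N\approx S/93$ at $S=10^{12}$. The last term in Eq. (2) is negligible unless the mean duration of inflation is almost exponentially large in $S$.

The bound applies to comoving averages for any number of canonical fields and any potential, eternally inflating or not. For one field with a monotonic potential it also applies to volume-weighted averages. It cannot be improved: Sec. IV gives a single-field model with $\langle\Delta N\rangle=\bar S/[D(\bar S)+o(1)]$.

The logarithm has a simple origin. One $e$-fold produces the entropy $2/P_S$ and violates the NEC with a probability of roughly $e^{-1/(2P_S)}$. To survive $N$ $e$-folds one needs $1/P_S\gtrsim2\ln N$, which costs the entropy $4N\ln N$. The derivation must show that nothing is gained by varying $P_S$ or by making many attempts.

Large values of $\Delta N$ are also individually improbable. Let
$$p(u)\equiv\frac{e^{-u^2/2}}{\sqrt{2\pi}},\qquad Q(u)\equiv\int_u^\infty p(\xi)\,d\xi .$$
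If the entropy lies between $0$ and $S_*$ throughout inflation, then for integer $1\le n\le S_*/2$
$$\Pr(\Delta N>n)\le(1+K)\exp\left[-n\,Q\left(\sqrt{S_*/2n}\right)\right].\tag{4}$$
For $n\approx S_*/12$ the exponent is about $-6\cdot10^{-4}S_*$. Thus a model may saturate the bound of Ref. [7], but almost no observer sees the whole of that expansion.

In Sec. V I consider a given single-field model with a red spectrum and bound the distribution and the mean of $\Delta N$ from both sides. In the examples of Sec. VI the two bounds on the mean are about 20 $e$-folds apart, whereas the uncertainty estimated in Ref. [3] was $10^3$ to $10^4$ $e$-folds. Volume weighting lowers the mean by 8 to 9%.

Several ingredients are borrowed. The mean entropy gain per $e$-fold appears in Refs. [4, 7], and its fluctuation in Ref. [2]. The slowing of the drift by volume weighting is known for a linear potential [6–8]. Exponential martingales are standard in stochastic thermodynamics [9], and Chernoff bounds were applied to the total duration of inflation in Ref. [8].

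All inequalities are proved within the Gaussian Hubble-step description in which Ref. [3] defines $\Delta N$. That description holds to leading order in slow roll. I adopt the black hole argument of Ref. [3] without rederiving it, and "NEC violation" means only an upward step of the coarse-grained $H$ (see Ref. [10] for its relation to quantum energy conditions). Using steps of $\kappa$ Hubble times multiplies the right side of Eq. (2) by $\kappa$ and leaves the scaling $S/\ln S$ unchanged.

## II. The entropy gained in one Hubble time

During one $e$-fold, coarse-grained canonical fields change by [11]
$$\delta\phi^I=-\frac{M_{\rm Pl}^2}{8\pi}\frac{\partial^IV}{V}+\frac{H}{2\pi}\xi^I=\frac{H^2}{8\pi^2}\partial^IS+\frac{H}{2\pi}\xi^I,$$
where the $\xi^I$ are independent standard normal variables. To first order in $\delta\phi^I$,
$$\delta S=2b\,(b-\xi),\qquad b\equiv\frac{H}{4\pi}|\nabla S|,\tag{5}$$
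where $\xi$ is the component of the noise along $\nabla V$. For one field, $b^2=1/P_S$.

Now weight single-field trajectories by the volume they produce. If there is an eternal regime, the weight needs a regulator. I count the growth of volume only in the non-eternal range $b^2\ge6$ adjacent to reheating, in the spirit of Ref. [12]. The Appendix shows that the weighted ensemble is again a diffusion with the same noise. Its drift is reduced from $b$ to a value $u$, where $0\le u\le b$ exactly. Away from the eternal regime,
$$u=\sqrt{b^2-6}+O(n_s-1),\tag{6}$$
where $n_s$ is the local spectral index. For the comoving ensemble we set $u=b$.

In both ensembles the Hubble steps therefore have the form
$$S_{k+1}=S_k+X_k,\qquad X_k=2b_k(u_k-\xi_k),\qquad0\le u_k\le b_k,\tag{7}$$
with independent standard normal $\xi_k$. Step $k$ violates the NEC if $\xi_k>u_k$. Given the past, this has probability $Q(u_k)$.

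For the upper bounds we allow $b_k$ and $u_k$ to be *arbitrary* bounded functions of the history before step $k$. This is why the potential and the number of fields play no role. Inflation consists of the steps $k=0,\dots,\tau-1$, where $\tau$ is any stopping time with finite mean, and $S_0\ge0$. A reflecting Planck boundary may be present. It only adds entropy, $S_{k+1}\ge S_k+X_k$, and this inequality is all that Sec. III uses.

Summing conditional means over the steps gives
$$\Big\langle\sum_{k<\tau}2u_k^2\Big\rangle\le\Big\langle\sum_{k<\tau}X_k\Big\rangle\le\langle S_\tau\rangle\equiv\bar S,\qquad K=\Big\langle\sum_{k<\tau}Q(u_k)\Big\rangle\le\frac{\langle\tau\rangle}{2}.\tag{8}$$

## III. The entropy cost of an NEC-preserving segment

Let $r_k$ be the number of consecutive NEC-preserving steps immediately before time $k$. Then $r_0=0$ and $r_\tau=\Delta N$. We will assign a value $F_r$ to a segment of length $r$, in such a way that the mean value cannot grow faster than the entropy.

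A step with drift $u$ produces at least $2u^2$ of entropy on average, and it destroys the current segment with probability $Q(u)$. This suggests defining
$$\sigma(F)\equiv\min_{u\ge0}\left[2u^2+F\,Q(u)\right],\qquad F>0.\tag{9}$$
The derivative of the bracket is $4u-Fp(u)$, which increases with $u$. Hence there is a unique minimizer $u_F$, and
$$4u_F=F\,p(u_F),\qquad\sigma'(F)=Q(u_F)\in(0,\tfrac12).\tag{10}$$
Since $\sigma(F)\to0$ as $F\to0$, the function $F-\sigma(F)$ increases continuously from $0$ to $\infty$. We may therefore define an increasing sequence by
$$F_{r+1}-\sigma(F_{r+1})=F_r,\qquad F_0=\frac1{1+K}.\tag{11}$$

Suppose that $r_k=r$. Then $r_{k+1}=0$ with probability $Q(u_k)$, and $r_{k+1}=r+1$ otherwise. Using Eq. (9) and then Eq. (11), we find
$$\begin{aligned}\langle F_{r_{k+1}}\,|\,\text{past}\rangle&=F_{r+1}-Q(u_k)F_{r+1}+Q(u_k)F_0\\&\le F_{r+1}-\sigma(F_{r+1})+2u_k^2+Q(u_k)F_0\\&=F_{r_k}+2u_k^2+Q(u_k)F_0 .\end{aligned}$$
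We sum over $k<\min(\tau,j)$, let $j\to\infty$ by Fatou's lemma, and use Eq. (8). The result is
$$\langle F_{\Delta N}\rangle\le F_0+\bar S+KF_0=\bar S+1.\tag{12}$$

To convert this into a bound on $\Delta N$, put $I(F)=\int_{F_0}^FdF'/\sigma(F')$. Because $\sigma$ increases, $I$ is concave, and
$$I(F_{r+1})-I(F_r)\ge\frac{F_{r+1}-F_r}{\sigma(F_{r+1})}=1 .$$
Hence $r\le I(F_r)$, and Jensen's inequality gives $\langle\Delta N\rangle\le I(\bar S+1)$.

We split this integral at $F=1$. From $Q(u)\ge\frac12-u/\sqrt{2\pi}$ we get
$$\sigma(F)\ge\frac F2-\frac{F^2}{16\pi}\ge\frac{F}{2.1}\qquad(F\le1).$$
So the range $F_0\le F\le1$ contributes at most $2.1\ln(1+K)$. This proves Eq. (2) with
$$\mathcal N(S)\equiv\int_1^{S+1}\frac{dF}{\sigma(F)}.\tag{13}$$

It remains to find the behavior at large $S$. Equation (10) can be written as $u_F^2=2\ln F-\ln(32\pi u_F^2)$, and iterating it gives
$$2u_F^2=D(F)+o(1).\tag{14}$$
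Also $F\sigma'(F)=FQ(u_F)=4u_FQ(u_F)/p(u_F)$, which is less than 4 and tends to 4. Thus $\sigma(F)=D(F)+4+o(1)$. Integrating Eq. (13) by parts, we obtain
$$\mathcal N(S)=\frac{S}{\sigma(S)}\left[1+\frac{4+o(1)}{\sigma(S)}\right]=\frac{S}{\sigma(S)-4+o(1)},$$
which is Eq. (3).

The term containing $K$ is ordinarily tiny. In the comoving ensemble with $b^{-2}\le P_{\max}$, Eq. (8) gives $K\le\bar SP_{\max}/4$. Even for $\bar S=P_{\max}=10^{12}$ the term is then below 120 $e$-folds.

Some such term is necessary at the present level of generality. To see this, take $S_0=0$ and $b\to0$, and stop when $n$ preserving steps first occur in a row. Then $\Delta N=n$ and $\bar S\to0$, while $K$ is of order $2^n$.

We now derive Eq. (4). Set
$$v_0=\sqrt{S_*/2n}\ge1,\qquad F=\frac{4v_0}{p(v_0)}>2,\qquad\lambda=\frac1F .$$
By Eq. (10), $\sigma(F)=2v_0^2+FQ(v_0)$. On a preserving step, $X_k\ge2u_k(u_k-\xi_k)$. Writing $v=(1-2\lambda)u_k$ and doing the Gaussian integral, we find
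$$\begin{aligned}\big\langle e^{-\lambda X_k}\,\mathbf 1_{\xi_k<u_k}\,\big|\,\text{past}\big\rangle&\le e^{-2\lambda(1-\lambda)u_k^2}\,[1-Q(v)]\\&\le e^{-2\lambda v^2-Q(v)}\le e^{-\lambda\sigma(F)}.\end{aligned}\tag{15}$$
The second inequality uses $1-\lambda\ge(1-2\lambda)^2$.

Start at any stopping time and apply Eq. (15) $n$ times. By Markov's inequality, the probability that inflation continues for $n$ preserving steps with $\sum X_k\le S_*$ is at most
$$e^{\lambda S_*-n\lambda\sigma(F)}=e^{-nQ(v_0)}.$$
If $\Delta N>n$, the first $n$ steps of the final segment are of this kind. That segment begins either at $k=0$ or just after a violation, and the mean number of such starting times is $1+K$. Summing over them proves Eq. (4).

In particular, if $n$ exceeds $S_*/(4\ln S_*)$ by a fixed factor $1+a$, the exponent in Eq. (4) is $-S_*^{\,a/(1+a)+o(1)}$. This argument uses the entropy balance only within the final segment. The leading behavior $S/(4\ln S)$ is therefore insensitive to corrections to Eq. (5) that might accumulate during a long earlier stage of diffusion.

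## IV. A model that attains the bound

Let $\ell=\ln S_*$ be large. Consider the comoving ensemble for one field that starts at $S_0=S_*/\ell^2$ and stops inflating as soon as $S_k\ge S_*$. Choose the slope of the potential so that
$$b(S)=u_F\quad\text{at}\quad F=\max(S,S_0).\tag{16}$$
Integrating $|dS/d\phi|=4\pi b/H$ gives $V\approx3M_{\rm Pl}^6/(32\pi b^2\phi^2)$, an inverse-square potential with a logarithmic correction. Its slow-roll parameters are of order $S^{-1}\ln S$. No Planck boundary is needed: $e^{-S_k}$ is a martingale, so $S=0$ is reached with probability at most $e^{-S_0}$.

Denote the mean step by $m(S)=2b^2(S)$, and let $m_0=m(S_0)$ and $m_*=m(S_*)$. By Eqs. (10) and (14), $m$ is nondecreasing, $dm/d\ln S=4+o(1)$ for $S>S_0$, and
$$m_*=D(S_*)+o(1),\qquad\frac{m_0}{m_*}\to1,\qquad Q(b)\le\frac{p(b)}{b}=\frac4{\max(S,S_0)}.\tag{17}$$

Put $\theta=1/\ell$. Each step satisfies $\langle e^{-\theta X_k}|\text{past}\rangle\le e^{-\theta(1-\theta)m_0}$, so for any $s$
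$$\Pr(k<\tau,\ S_k\le s)\le\exp\left[\theta(s-S_0)-\theta(1-\theta)m_0k\right].\tag{18}$$
Taking $s=S_*$ shows that $\langle\tau\rangle$ is finite.

We first bound the total duration from below. The function $T(S)=\int_{S_0}^SdS'/m(S')$ is concave. Hence $T(S_{k+1})-T(S_k)\le X_k/m(S_k)$, and the right side has conditional mean 1. Summing over the steps and integrating by parts, we get
$$\langle\tau\rangle\ge T(S_*)=\frac{S_*}{m_*}\left[1+\frac{4+o(1)}{m_*}\right].\tag{19}$$

Next we bound the number of hidden $e$-folds. If the last violation occurs at step $k$, then $\tau-\Delta N=k+1$. Counting every violation instead of only the last one gives
$$\langle\tau-\Delta N\rangle\le\Big\langle\sum_{k<\tau}(k+1)\,Q(b_k)\Big\rangle .$$
We separate the terms according to whether $S_k>(1-2\theta)m_0(k+1)$. When this holds, the term is at most $4/[(1-2\theta)m_0]$ by Eq. (17). By Eq. (18), the remaining terms contribute at most
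$$e^{-\theta(S_0-m_0)}\sum_{k\ge0}(k+1)e^{-\theta^2m_0k}=o(1).$$
Combining this with Eq. (19), we obtain
$$\langle\Delta N\rangle\ge\langle\tau\rangle\left[1-\frac{4+o(1)}{m_*}\right]-o(1)\ge\frac{S_*}{D(S_*)+o(1)}.\tag{20}$$

Finally, for a Gaussian variable $X$ the mean excess $\langle X-s\,|\,X>s\rangle$ decreases with $s$. The last step therefore overshoots $S_*$ by $O(\ell)$ on average, so $\bar S=S_*+O(\ell)$. Equation (8) gives $\ln(1+K)=O(\ell)$. The lower bound (20) thus agrees with the upper bound (2) to the full accuracy of Eq. (3).

## V. The distribution of $\Delta N$ in a given model

For one field rolling down to the reheating point $\phi_*$, it is convenient to use the number of $e$-folds that remain along the mean drift,
$$x(\phi)=\int_{\phi_*}^{\phi}\frac{2\pi\,d\phi'}{H\,u}.$$
The Hubble step is then
$$x_{k+1}=x_k-Y_k,\qquad Y_k=1-\frac{\xi_k}{u(x_k)}.\tag{21}$$
The NEC is violated when $Y_k<0$, and inflation ends when $x_k\le0$.

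Holding the coefficients fixed in $x$, rather than in $S$ or $\phi$, does not affect the sign of a step. It changes the size by a relative amount of order $n_s-1$. Over the trajectories of Sec. VI this adds up to roughly $\int|n_s-1|\,dN\approx20$ $e$-folds, which is the intrinsic accuracy of the step description.

Assume that $u(x)\ge1$ and that $u$ is nonincreasing, as for a red spectrum. Set $u=\infty$ for $x\le0$, and define
$$h(x)=-\ln\left[1-Q(u(x))\right],\qquad\Lambda(x)=\int_0^xh(x')\,dx'.\tag{22}$$
Let the trajectory start at $x_0$. We will show that for any $d>0$ and any integer $1\le n\le x_0-d$,
$$e^{-\Lambda(n+2d+1)}-\delta\le\Pr(\Delta N\ge n)\le e^{-\Lambda(n-2d-2)}+\delta,\tag{23}$$
where
$$\delta=2\exp\left[-\frac{d^2\,u^2(x_0+d)}{2(x_0+d+1)}\right].$$

Let $z_k=x_0-k$, and let $G$ be the event that $|x_k-z_k|\le d$ for all $k\le\tau$. The difference $x_k-z_k$ is a martingale. Until it leaves $[-d,d]$, its increments are conditionally Gaussian with variance at most $u^{-2}(x_0+d)$, and at most $x_0+d+1$ steps can occur. The exponential maximal inequality therefore gives $\Pr(G)\ge1-\delta$.

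On $G$ we have $-d-1<z_\tau\le d$. Hence $\tau\ge n$, and the last $n$ steps all have $z_k\le n+d$. They also include every step with $d<z_k\le n-d-1$. Moreover, $u(z_k+d)\le u(x_k)\le u(z_k-d)$. Two implications follow on $G$:

- If $\xi_k<u(z_k+d)$ for all $k$ with $z_k\le n+d$, then $\Delta N\ge n$.
- If $\Delta N\ge n$, then $\xi_k<u(z_k-d)$ for all $k$ with $z_k\le n-d-1$.

The thresholds in these conditions are not random, so their probabilities are $\exp[-\sum h(z_k+d)]$ and $\exp[-\sum h(z_k-d)]$. Since $h$ is nondecreasing, the first sum is at most $\Lambda(n+2d+1)$ and the second is at least $\Lambda(n-2d-2)$. This proves Eq. (23).

The mean can be located much more precisely. Following Ref. [3], let $f(x)$ be the probability of reaching reheating from $x$ without a violation. Step $k$ belongs to the final segment exactly when no violation occurs from $k$ onward, so
$$\langle\Delta N\rangle=\Big\langle\sum_{k<\tau}f(x_k)\Big\rangle .\tag{24}$$
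The function $f$ equals 1 for $x\le0$, and for $x>0$ it satisfies
$$f(x)=\langle f(x-Y)\,\mathbf 1_{Y>0}\rangle .$$
Instead of solving this equation approximately, we show that $g_-\le f\le g_+$, where
$$g_-(x)=e^{-\Lambda(x+2)},\qquad g_+(x)=\exp\left[-\int_0^xW\,dx'\right],\qquad W\equiv\frac h{1+3h}.$$

For the lower bound, note that $\Lambda(x+2)-\Lambda(x+2-Y)\ge h(x)\min(Y,2)$ when $Y>0$. The distribution of $Y$ is symmetric about 1, so $\langle\min(Y,2)\,|\,Y>0\rangle\ge1$. Since $\Pr(Y>0)=e^{-h(x)}$, Jensen's inequality gives
$$\langle g_-(x-Y)\,\mathbf 1_{Y>0}\rangle\ge g_-(x).$$

For the upper bound, the monotonicity of $W$ gives
$$\frac{\langle g_+(x-Y)\,\mathbf 1_{Y>0}\rangle}{g_+(x)}\le\langle e^{WY}\mathbf 1_{Y>0}\rangle=e^{W+W^2/2u^2}\left[1-Q\left(u+\frac Wu\right)\right],$$
with $W$ and $u$ evaluated at $x$. The function $\ln(1-Q)$ is concave. For $u\ge1$ we also have $p(u)/u\le2Q(u)\le2h$ and $1-Q(u)>0.84$. The logarithm of the right side is therefore at most
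$$W+\tfrac12W^2-h+2.4\,hW\le W(1+3h)-h=0 .$$
We iterate these two inequalities until reheating, where $g_-\le1=g_+$, and obtain $g_-\le f\le g_+$.

To turn the sum (24) into an integral, let $A_\pm(x)=\int_0^xg_\pm\,dx'$ and $L=\sup_x h\,e^{-\Lambda}$. The function $A_+$ is concave, and $|A_-''|\le L$. Hence
$$A_+(x_k)-A_+(x_{k+1})\ge g_+(x_k)Y_k,$$
$$A_-(x_k)-A_-(x_{k+1})\le g_-(x_k)Y_k+\tfrac12LY_k^2 .$$
Given the past, $\langle Y_k\rangle=1$ and $\langle Y_k^2\rangle\le2$. By the mean-excess property used in Sec. IV, $\langle|x_\tau|\rangle\le\sup\langle Y|Y>0\rangle<2$, and so $\langle\tau\rangle\le x_0+2$. Summing over $k<\tau$, we arrive at
$$\int_0^{x_0}g_-\,dx-L(x_0+2)\le\langle\Delta N\rangle\le\int_0^{x_0}g_+\,dx+2 .\tag{25}$$

In realistic models $u$ falls below 1 beyond some point $x_1$, and the trajectory may begin there. We then apply these results from the time when it first passes a point $x_0<x_1$. The earlier history affects $\Delta N$ only if no further violation occurs, which has probability at most $g_+(x_0)$. A return to $x_1$ has probability at most $e^{-2(x_1-x_0)}$, because $e^{2x_k}$ is a supermartingale while $u\ge1$. In the examples below, both probabilities are less than $e^{-30}$ if we choose $u(x_0)=2$.

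## VI. Example: Power-law and plateau potentials

Suppose that $P_S$ grows as a power of the classical number $N$ of $e$-folds before reheating,
$$b^2=\left(\frac{N_1}{N}\right)^\nu .$$
The quadratic potential has $\nu=2$ and the quartic potential has $\nu=3$. Plateau potentials of the Starobinsky type also have $\nu=2$, to leading order in $1/N$. For comparison with Ref. [3] I take $P_S=2.3\cdot10^{-9}$ at $N=60$. This gives $N_1=1.251\cdot10^6$ for $\nu=2$ and $N_1=4.545\cdot10^4$ for $\nu=3$.

Write $t=u^2=b^2-c$, with $c=0$ for the comoving ensemble and $c=6$ for the volume-weighted one. Using $dx=(b/u)\,dN$ and $h\approx Q$, we find
$$x(t)=\frac{N_1}{\nu}\int_t^\infty\frac{ds}{\sqrt s\,(s+c)^{\frac12+\frac1\nu}},\qquad\Lambda(t)=\frac{N_1}{\nu}\int_t^\infty\frac{Q(\sqrt s)\,ds}{\sqrt s\,(s+c)^{\frac12+\frac1\nu}}.\tag{26}$$

The function $e^{-\Lambda}$ falls from 1 to 0 over a range of $x$ of order $w\equiv dx/d\ln\Lambda$. For large $N_1$, this range is smaller than $N_1$ only by powers of $\ln N_1$. Taking $d=N_1^{2/3}$ in Eq. (23) then shows that $\Lambda(\Delta N)$ becomes exponentially distributed with unit mean as $N_1\to\infty$. Equivalently, $\ln\Lambda(\Delta N)$ follows a Gumbel law with mean $-0.5772$ and variance $\pi^2/6$.

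In all four cases $Lx_0<15$, so the two bounds in Eq. (25) lie within about 20 $e$-folds of each other and of $\int e^{-\Lambda}dx$. To evaluate this integral, we expand $x$ in $\ln\Lambda$ about the point $t_0$ where $\ln\Lambda=-0.5772$:
$$\langle\Delta N\rangle\approx x(t_0)+\frac{\pi^2}{12}\,w',\qquad w'\equiv\frac{dw}{d\ln\Lambda}.\tag{27}$$
The next term in the expansion is below 0.1%. The three-point Gauss–Laguerre formula for $\Lambda$ gives the following approximate values.

| $\nu$ | Ensemble | $t_0$ | $x(t_0)$ | $w$ | $w'/w$ | $\langle\Delta N\rangle$ |
|---|---|---|---|---|---|---|
| 2 | comoving | 15.83 | $3.144\cdot10^5$ | $1.62\cdot10^4$ | 0.14 | $3.16\cdot10^5$ |
| 2 | volume | 15.34 | $2.855\cdot10^5$ | $1.25\cdot10^4$ | 0.12 | $2.87\cdot10^5$ |
| 3 | comoving | 10.62 | $2.068\cdot10^4$ | $1.00\cdot10^3$ | 0.17 | $2.08\cdot10^4$ |
| 3 | volume | 10.08 | $1.902\cdot10^4$ | $7.5\cdot10^2$ | 0.14 | $1.91\cdot10^4$ |

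The comoving means are 5 to 7% below those of Ref. [3]. Most of the difference comes from a factor $\sqrt{2\pi}$ that is present in that paper's general equation for the cutoff but missing from its power-law form.

To leading order, the standard deviation of $\Delta N$ is $\pi w/\sqrt6$. For the quadratic potential in the comoving ensemble this is about $2\cdot10^4$, twice the spread anticipated in Ref. [3].

## Appendix: The volume-weighted drift

In the variable $y=\int_{\phi_*}^\phi2\pi\,d\phi'/H$, the comoving diffusion is
$$dy=-b\,dN+dB,$$
where $B(N)$ is a standard Brownian motion. The choice of factor ordering changes the drift only by a relative amount of order $1/S$. Reheating occurs at $y=0$, and the Planck boundary is reflecting.

Let $[0,y_1]$ be the largest interval on which $b^2\ge6$. We give a trajectory the weight $e^{3N_<}$, where $N_<$ is the number of $e$-folds it spends in this interval. If there is no eternal regime, $y_1$ is the Planck boundary and this is the full volume weight.

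Let $Z(y)$ be constant for $y\ge y_1$, and for $y<y_1$ let it solve
$$\tfrac12Z''-bZ'+3Z=0,\qquad Z(0)=1,\qquad Z'(y_1)=0 .$$
Its logarithmic derivative $\alpha=Z'/Z$ obeys
$$\alpha'=2b\alpha-\alpha^2-6,\qquad\alpha(y_1)=0.\tag{A1}$$
At $\alpha=0$ the right side is negative. At $\alpha=\sqrt6$ it equals $2\sqrt6\,(b-\sqrt6)\ge0$. When we integrate toward smaller $y$, the solution therefore stays in $[0,\sqrt6]$, and a positive $Z$ exists.

By Itô's formula, $e^{3N_<}Z(y)$ is proportional to $\exp\left(\int\alpha\,dB-\frac12\int\alpha^2dN\right)$. At reheating it equals the volume weight. Since $\alpha$ is bounded, Girsanov's theorem shows that the weighted ensemble is the diffusion with drift $-u$, where $u=b-\alpha$. We have $\alpha\le\sqrt6\le b$ below $y_1$ and $\alpha=0$ above it, so $0\le u\le b$ everywhere. In particular, the new diffusion reheats with probability one, and the weight is normalizable. This is all that Sec. III requires.

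To derive Eq. (6), let $\bar u=\sqrt{b^2-6}$ and $E=\bar u-u$. Equation (A1) says that $\alpha'=\bar u^2-u^2$, so
$$E'=(u+\bar u)E-(b-\bar u)'.$$
Suppose that $b^2\ge7$ on $[0,y_2]$. On this interval $u+\bar u\ge1$, and
$$|(b-\bar u)'|=\left(\frac b{\bar u}-1\right)|b'|\le2|b'|=|n_s-1| .$$
Also $|E(y_2)|\le\sqrt6$, because $\alpha$ and $b-\bar u$ both lie in $[0,\sqrt6]$. Integrating from $y_2$ down to $y$, we obtain
$$\left|u-\sqrt{b^2-6}\right|\le\sqrt6\,e^{-(y_2-y)}+\int_y^{y_2}|n_s(y')-1|\,e^{-(y'-y)}\,dy'.\tag{A2}$$
The regulator enters only through the first term, which decays within a few $e$-folds. The second term is the slow-roll correction in Eq. (6).
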